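\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amsthm,bm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\nolinenumbers
\hideLIPIcs

\title{An Optimal Polynomial-Time Algorithm for Online Generalized Min-Sum Set Cover}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\newcommand{\MSSC}{\textnormal{\textsc{Mssc}}\xspace}
\newcommand{\GMSSC}{\textnormal{\textsc{Gmssc}}\xspace}
\newcommand{\OFF}{\textnormal{\textsc{Off}}\xspace}
\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\DLM}{\textnormal{\textsc{Dlm}}\xspace}
\newcommand{\GAC}{\textnormal{\textsc{Gac}}\xspace}
\newcommand{\ROUND}{\textnormal{\textsc{Round}}\xspace}
\newcommand{\grow}{\textnormal{\textsc{grow}}\xspace}
\newcommand{\adv}{\textnormal{\textsc{advance}}\xspace}
\newcommand{\close}{\textnormal{\textsc{close}}\xspace}
\newcommand{\I}{\mathcal{I}}
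\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We consider the online Generalized Min-Sum Set Cover (\GMSSC) problem. An
algorithm keeps $n$ elements on a list and receives requests $(R,k)$, where $R$
is a set of elements of any size and $k \le |R|$ is a covering requirement. The
request costs the position of the $k$-th element of $R$ on the list. Between
requests, the list may be rearranged at unit cost per adjacent swap.

We give a randomized polynomial-time algorithm that is $(4+\eps)$-competitive
against the best fixed permutation. Unless $\mathsf{NP} \subseteq \mathsf{BPP}$,
the constant $4$ cannot be lowered, even if $k=1$ and reordering is free. The
best published ratio was $28$, by Fotakis et al.~[NeurIPS~'20], and it required
free reordering; combining known techniques gives $4.509+\eps$. Our main tool is
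a rounding procedure that never sees the requests. It turns a doubly stochastic
matrix into a random list on which every one of the exponentially many possible
requests pays, in expectation, at most $4$ times its fractional cost.
\end{abstract}

\section{Introduction}

In the online Generalized Min-Sum Set Cover (\GMSSC) problem, an algorithm
maintains a list of elements and serves requests one at a time. A request names
a set $R$ of elements and a number $k$, and it is charged for scanning the list
until $k$ elements of $R$ have been found. The algorithm may then rearrange the
list, and it pays for that too.

The problem models a ranking shown to a stream of users, such as search results
or the products of a shop~\cite{AzGaYi09}. The set $R$ contains the items
relevant to a user, and $k$ says how many of them the user wants to see. Some
users stop at the first hit, while others compare several offers.

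When $k=1$ for all requests, we obtain the online Min-Sum Set Cover (\MSSC)
problem~\cite{FoKKSV20}, and when moreover $|R|=1$, the list update
problem~\cite{SleTar85}. Basiak, Bienkowski and Tatarczuk~\cite{BaBiTa23} asked
what can be achieved for general $k$, noting that online results were known only
when reordering is free. We determine the best ratio that a randomized
polynomial-time algorithm can attain against a fixed list, both with and without
reordering costs.

\subsection{Model and notation}

Let $\U$ be a universe of $n$ elements. A permutation (list) $\pi$ maps each
element to its position in $\{1,\dots,n\}$. An input $\I$ consists of an initial
permutation $\pi_0$ and requests $(R_1,k_1),\dots,(R_m,k_m)$, where
$R_t \subseteq \U$ and $1 \le k_t \le |R_t|$. In step $t$, an algorithm pays the
\emph{access cost}, which is the $k_t$-th smallest of the positions
$\pi_{t-1}(v)$ for $v \in R_t$. Then it picks $\pi_t$ and pays the
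\emph{reordering cost}, which is the number of pairs ordered differently by
$\pi_{t-1}$ and $\pi_t$. An online algorithm picks $\pi_t$ knowing neither the
later requests nor $m$.

We write $r = \max_t |R_t|$; our main result puts no restriction on $r$. For a
real number $a$, let $a^+ = \max\{a,0\}$.

\subsection{Benchmarks}

Let $A(\I)$ be the total cost of an algorithm $A$ on input $\I$. An online
algorithm \ALG is \emph{$c$-competitive} against a class of offline algorithms
if $\E[\ALG(\I)] \le c \cdot \OFF(\I) + \xi$ for all inputs $\I$ and all $\OFF$
from the class, where $\xi$ does not depend on the requests. The input is fixed
before \ALG draws its random bits. We call \ALG \emph{polynomial-time} if both
its time per request and $\xi$ are polynomial in $n$. (With an unrestricted
$\xi$, an exponential computation could be spread over many steps.) We use the
three scenarios of~\cite{BaBiTa23}.

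\subparagraph{Dynamic scenario.} \OFF may reorder its list, at the same prices as \ALG.

\subparagraph{Static scenario.} \OFF uses a single permutation of its choice and
pays only for accesses, while \ALG pays for accesses and for reordering. This is
the scenario of our main result.

\subparagraph{Learning scenario.} This is the static scenario with free
reordering. Upper bounds for the static scenario carry over to it.

\subsection{Previous results}

The bounds for randomized polynomial-time algorithms are collected in
\autoref{tab:results}.

\subparagraph{Lower bounds.}
Feige, Lov\'asz and Tetali~\cite{FeLoTe04} proved that offline \MSSC is
$\mathsf{NP}$-hard to approximate within $4-\eps$. This transfers to
polynomial-time online algorithms in all three scenarios. Deterministic
algorithms have ratio $\Omega(r)$ regardless of their running
time~\cite{FoKKSV20}, so a constant ratio requires randomization.

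\subparagraph{Upper bounds for unit requirements.}
In the static scenario, the technique of Blum and Burch~\cite{BluBur00} gives
ratio $1+\eps$ in exponential time. The deterministic polynomial-time algorithm
\DLM of~\cite{BaBiTa23} is $O(r)$-competitive in the static scenario and
$O(r^2)$-competitive in the dynamic one. In the learning scenario, the online
greedy algorithm of Streeter and Golovin~\cite{StrGol08} has ratio $4+\eps$. It
relies on submodularity, which fails for $k \ge 2$.

\subparagraph{Upper bounds for general requirements.}
Offline \GMSSC was introduced by Azar, Gamzu and Yin~\cite{AzGaYi09}. Bansal,
Gupta and Krishnaswamy~\cite{BaGuKr10} obtained the first constant
approximation, $485$, using knapsack-cover inequalities. The constant was
lowered to $28$~\cite{SkuWil11}, to $12.4$~\cite{ImSvZw14}, to $4.642$ by
Bansal, Batra, Farhadi and Tetali~\cite{BaBaFT21}, and to $4.509$ by Bhangale
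and Zhang~\cite{BhaZha26}. The last value is the one identified
in~\cite{BaBaFT21} as the limit of their approach.

For the learning scenario, Fotakis, Lianeas, Piliouras and
Skoulakis~\cite{FoLiPS20} ran gradient descent on doubly stochastic matrices and
rounded the iterates, which gave ratio $28$. The rounding analyzed
in~\cite{BaBaFT21,BhaZha26} can be used in the same way, and batching the
requests takes care of reordering costs. This gives $4.509+\eps$ for \GMSSC and
$4+\eps$ for \MSSC, also in the static scenario. We regard these two bounds as
the state of the art.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|c|c|c|}
\hline
scenario & problem & LB & stated UB & UB from known tools & this paper \\
\hline\hline
learning & \MSSC & $4$ & $4+\eps$~\cite{StrGol08} & $4+\eps$ & $4+\eps$ \\
 & \GMSSC & $4$ & $28$~\cite{FoLiPS20} & $4.509+\eps$ & $\bm{4+\eps}$ \\
\hline
static & \MSSC & $4$ & $O(r)$~\cite{BaBiTa23} & $4+\eps$ & $4+\eps$ \\
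 & \GMSSC & $4$ & --- & $4.509+\eps$ & $\bm{4+\eps}$ \\
\hline
\end{tabular}
\caption{Competitive ratios of randomized polynomial-time algorithms. The lower
bounds follow from~\cite{FeLoTe04} and assume
$\mathsf{NP} \not\subseteq \mathsf{BPP}$. The fifth column
combines~\cite{FoLiPS20} with~\cite{BaBaFT21,BhaZha26}. Improvements are in bold.}
\label{tab:results}
\end{table}

\subsection{Our contribution}

In \autoref{sec:algorithm}, we define the algorithm
\textsc{Grow-Advance-Close} (\GAC). In \autoref{sec:static}, we show that it is
$(4+\eps)$-competitive in the static scenario, and hence in the learning one
(\autoref{thm:online}). The ratio is optimal for polynomial-time algorithms
(\autoref{sec:lower}). Thus, covering requirements do not make the problem any
harder. \GAC keeps the factor $4+\eps$ on access costs even against an offline
algorithm that changes its list, if each swap of that algorithm is charged
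$\mathrm{poly}(n,1/\eps)$.

An offline approximation algorithm would not suffice for this result. The
offline-to-online reduction of Kakade, Kalai and Ligett~\cite{KaKaLi09} takes
time polynomial in the dimension of the cost vectors. Here, the dimension is the
number of possible requests, which is exponential, and in general optimization
oracles do not give efficient online algorithms~\cite{HazKor16}. We need a list
that is good for a request before that request is known.

The core of the paper, proved in Sections~\ref{sec:framework}
and~\ref{sec:rounding}, provides such a list. Given only a fractional list, the
procedure \ROUND returns a random permutation that loses a factor of at most $4$
on \emph{each} possible request (\autoref{thm:round}). In particular, it can be
applied offline, to an optimal fractional solution.

The gradient descent framework is that of~\cite{FoLiPS20}, and the relaxation is
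that of~\cite{BaGuKr10}. Like~\cite{SkuWil11,BaBaFT21}, we use independent
random thresholds. If all entries of the fractional list are tiny, \ROUND
initially behaves like the kernel rounding of~\cite{BaBaFT21}. The new
ingredients are as follows.
\begin{itemize}
\item Kernel rounding loses on requests that need both a few elements of large
mass and one of many elements of small mass. We help such requests by
\emph{closing} elements, that is, by placing them ahead of their schedule.
\item Closing delays all other requests. We therefore treat rounding as a game
with three moves, and we give an explicit mixed strategy whose amortized cost is
nonpositive, up to a discretization error, in every state of every request. This
is why \ROUND does not need to know the requests.
\item The state of a request is summarized by a potential function that
anticipates all future closings. Its analysis rests on the log-concavity of sums
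of Bernoulli variables.
\end{itemize}

\section{Our algorithm GAC}
\label{sec:algorithm}

\subsection{Fractional lists}

A \emph{fractional list} is a doubly stochastic matrix $X$ whose rows are
elements and whose columns are positions. For $\ell \in \{0,\dots,n\}$, let
$x^\ell_v = \sum_{i \le \ell} X_{v,i}$. For a request $(R,k)$, define
\[
  y^\ell = \min\Big\{1,\ \min_{S \subseteq R,\ |S|<k}\
     \frac{1}{k-|S|} \sum_{v \in R \setminus S} x_v^\ell \Big\}
  \qquad\text{and}\qquad
  f_{R,k}(X) = \sum_{\ell=0}^{n-1} (1-y^\ell).
\]
Note that $y^0=0$ and $y^n=1$. If $X$ is a permutation matrix, then $y^\ell$
indicates whether the first $\ell$ positions contain $k$ elements of $R$, and so
$f_{R,k}(X)$ is the access cost.

The function $f_{R,k}$ is convex. For each size of $S$, the inner minimum is
attained by the elements of $R$ with the largest values $x^\ell_v$. Hence, a
subgradient can be computed in polynomial time, and its entries lie in $[-n,0]$.

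\subsection{Rounding procedure}

\ROUND builds a list from the front. It keeps a pointer $\ell$ and, for each
element $v$, a value $z_v \in [0,1]$. All of them start at $0$. We write
$\eta_v = 1-z_v$ and $x_v = x_v^\ell$. An element is \emph{open} if $z_v<1$ and
\emph{closed} otherwise. The \emph{open mass} is $M=\sum_{v \text{ open}} x_v$.

Each element draws an independent uniform threshold $\alpha_v \in (0,1]$ and is
appended to the list as soon as $z_v \ge \alpha_v$. Let $\delta = 1/(60n^3)$.
There are three actions:
\begin{itemize}
\item \grow adds $\delta x_v$ to $z_v$ for each open $v$, one element after another;
\item \adv increments $\ell$;
\item $\close(u)$ sets $z_u$ to $1$.
\end{itemize}
The choice of an action depends on the smallest ratio $\eta_u/x_u$, which
measures how soon growing alone would close an element.

The choice uses two functions $\mu$ and $\beta$ on $(0,2]$. The function
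$K(\theta) = 2\theta/(2-2\theta+\theta^2)$ increases from $0$ to $2$ on $[0,1]$.
Let $\theta_\kappa = K^{-1}(\kappa)$ and
\begin{equation}
\label{eq:params}
  (\mu,\beta) =
  \begin{cases}
    \big(1/\kappa,\ \ 2/(2-\theta_\kappa)\big) & \text{if $0 < \kappa \le 1$,}\\
    \big((2-\kappa)/\kappa^2,\ \ 1+(2/\kappa-1)^2\big) & \text{if $1 < \kappa \le 2$.}
  \end{cases}
\end{equation}
In both cases, $0 \le \mu \le 1/\kappa$, $1 \le \beta \le 2$ and
$\mu-\beta/2 \ge -1/2$. (In the second case, $\mu-\beta/2 = 1/\kappa-1$.) Let
$\tilde\beta$ be $\beta$ rounded up to a multiple of $\delta$. The procedure is
given in Routine~\ref{alg:round}.

\SetAlgorithmName{Routine}{routine}{List of routines}
\begin{algorithm}[tb]
\caption{$\ROUND(X)$, where $X$ is a fractional list}
\label{alg:round}
\While{\textnormal{some element is open}}{
  \eIf{$M \le 1/2$}{
    \adv \label{line:adv}
  }{
    $u \gets$ an open element with $x_u>0$ that minimizes $\eta_u/x_u$\\
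    \eIf{$\eta_u/x_u \le 2/n$}{
      $\close(u)$ \label{line:close}
    }{
      $\kappa \gets \min\{2,\ \eta_u/x_u-\delta\}$\\
      execute one random action, with probabilities proportional to the weights
      $1$ for \grow,\ \ $\delta\tilde\beta M/2$ for \adv (or $0$ if $\ell=n$),\ \
      $\delta\mu M/x_u$ for $\close(u)$ \label{line:random}
    }
  }
}
\end{algorithm}

The choice of actions never depends on the thresholds. To bound the running time
in the worst case, we stop after $604n^5$ actions and append the missing
elements in any order. We ignore this cutoff until the end of
\autoref{sec:rounding}.

\subsection{Online algorithm}

Fix $\eps \in (0,1]$ such that $1/\eps$ is an integer. \GAC serves the first
request with $\pi_0$. It splits the remaining requests into \emph{blocks} of
$B = n^2/\eps$ requests and groups the blocks into \emph{epochs} of
$J = 128n^5/\eps^2$ blocks. Each epoch is handled independently by
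\Cref{alg:gac}.

\SetAlgorithmName{Algorithm}{algorithm}{List of algorithms}
\begin{algorithm}[tb]
\caption{A single epoch of \textsc{Grow-Advance-Close} (\GAC)}
\label{alg:gac}
$X_1 \gets$ the matrix with all entries $1/n$;\quad $\sigma \gets \eps/(8n^4)$\\
\For{$b=1,\dots,J$}{
  reorder the list to $\ROUND(X_b)$ and serve block $b$ with it\\
  $\nabla_b \gets$ the average, over the requests $(R,k)$ of block $b$, of a
  subgradient of $f_{R,k}$ at $X_b$\\
  $X_{b+1} \gets$ the Euclidean projection of $X_b-\sigma\nabla_b$ onto the set of
  fractional lists
}
\end{algorithm}

\section{Basic properties and analysis framework}
\label{sec:framework}

We first check that \ROUND is well defined and fast. If $\ell=n$ and some
element is open, then $M \ge 1$, so the pointer never exceeds $n$. In
Line~\ref{line:random}, we have $\kappa \ge 1/n$ and
$\eta_v \ge (\kappa+\delta)x_v$ for all open $v$. Therefore, \grow closes no
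element, and $\eta_v \ge \kappa x_v$ holds throughout this action.

\begin{lemma}
\label{lem:time}
The expected number of \grow actions is at most $5n/\delta$, and the expected
number of all actions is at most $302n^4$.
\end{lemma}

\begin{proof}
There are at most $n$ actions \adv and at most $n$ actions \close. While
$\ell<n$, Line~\ref{line:random} chooses \adv with at least $\delta/4$ times the
probability of \grow, as $M>1/2$. Thus, at most $4n/\delta$ actions \grow are
expected while $\ell<n$. Once $\ell=n$, each \grow adds $\delta$ to all open
values, so at most $1/\delta$ of them follow.
\end{proof}

\subsection{Amortized analysis}

Fix a request $(R,k)$ for the rest of this section and the next one, and write
$y=y^\ell$. Let $p$ be the probability, over the thresholds only, that the list
built so far contains fewer than $k$ elements of $R$. The \emph{cost of an
action} is the total increase of the values $z_v$ in this action, multiplied by
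the value of $p$ before it. Let $C$ be the total cost of the actions made so far.

\begin{lemma}
\label{lem:access}
Conditioned on the sequence of actions, the expected access cost of $(R,k)$ is
at most $1$ plus the final value of $C$.
\end{lemma}

\begin{proof}
The access cost is $1$ plus the number of elements $v$ such that the request is
still uncovered right after $v$ is appended. Consider a single increase of $z_v$
by $\Delta$. It appends $v$ with probability $\Delta$. The event that the request
is uncovered with $v$ on the list depends only on the other thresholds. It
implies that the request was uncovered before the increase, whatever $\alpha_v$
is, and so its probability is at most $p$. It remains to sum over all increases.
\end{proof}

We will define a potential $\Phi \ge 0$ and show that the expected value of
\begin{equation}
\label{eq:psi}
  \Psi = C + 2M\Phi - 4\sum_{i<\ell}(1-y^i)
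\end{equation}
does not increase, up to a small error. That is, moving the pointer earns four
times the fractional cost, and each unit of open mass holds a deposit of $2\Phi$.

Closed elements are certainly on the list. From now on, we \emph{delete closed
elements from $R$ and decrease $k$ accordingly}, keeping the symbols $R$ and $k$.
The value $y$ always refers to the original request. If $k \le 0$, then $p=0$.
Otherwise, $p>0$. Let $\hat x_v = \min\{x_v,y\}$. Let $\gamma$ be a counter that
starts at $0$ and increases by $\delta y$ in each \grow.

\begin{observation}
\label{obs:cover}
For every $S \subseteq R$, it holds that
$\sum_{v \in R\setminus S} \hat x_v \ge (k-|S|)\,y$. Moreover,
$\sum_{v \in R} z_v \ge k\gamma$.
\end{observation}

\begin{proof}
Let $S' = S \cup \{v \in R : x_v>y\}$. The elements of $S' \setminus S$
contribute $y$ each. If $|S'|<k$, then the elements of $R \setminus S'$
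contribute at least $(k-|S'|)\,y$, by the definition of $y$ applied to $S'$
together with the deleted elements. This proves the first claim. The elements
currently in $R$ took part in every earlier \grow. By the definition of $y$,
their total increase in that action was at least $k$ times the increase of
$\gamma$, where $k$ has its current value.
\end{proof}

\subsection{Potential function}

If $k \le 0$, we set $\Phi=0$. Assume that $k \ge 1$. For $A \subseteq R$, let
$N(A)$ be the number of elements of $A$ that are on the list. It is a sum of
independent Bernoulli variables with means $z_v<1$. Let $h=e^\gamma$. For
disjoint sets $S,T \subseteq R$ with $|S|+|T|<k$, let
\begin{equation}
\label{eq:phi}
  \Phi_{S,T} = \frac{\E\big[(k-|S|-N(R\setminus S))^+\big]}
                    {k-|S|-|T|+h\sum_{v\in T}\eta_v},
  \qquad\qquad \Phi = \max_{S,T} \Phi_{S,T}.
\end{equation}
The value $\Phi_{\emptyset,\emptyset}$ is the expected fraction of the
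requirement that is still missing. Closing an element may increase this
fraction, and the set $S$ accounts for that in advance. However, growing the
elements of $S$ does not decrease $\Phi_{S,T}$. The set $T$ ensures that a
nonempty $S$ attains the maximum only when we can afford this loss.

\begin{lemma}
\label{lem:basic}
The potential has the following properties.
\begin{enumerate}
\item Initially $\Phi=1$. Action \adv does not change $\Phi$, and \close does not increase it.
\item $p/n \le \Phi \le p$.
\item The maximum in~\eqref{eq:phi} is attained by a pair with $S=\emptyset$ or $T=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $h=1$ and $z=0$, so all values $\Phi_{S,T}$ equal $1$. They do not
depend on $\ell$. After closing $u \in R$, a pair $(S,T)$ has the value that
$(S\cup\{u\},T)$ had before. This proves the first property.

For the second one, note that $\Phi \ge \Phi_{\emptyset,\emptyset} \ge p/k$. Next,
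fix $(S,T)$ and let $D = k-|S|-N(R\setminus S)$. Then $D=Z-N'$, where
$Z = k-|S|-N(T) \ge 1$ and $N'=N(R\setminus(S\cup T))$ are independent. A sum of
independent Bernoulli variables has log-concave tails, and $\Pr[Z>0]=1$. Hence,
$\Pr[Z>i+i'] \le \Pr[Z>i]\cdot\Pr[Z>i']$ for all integers $i,i' \ge 0$. Summing
over $i'$ gives $\E[(Z-i)^+] \le \Pr[Z>i]\cdot\E[Z]$, and so
$\E[D^+] \le \Pr[D\ge1]\cdot\E[Z] \le p\cdot\E[Z]$. As $h \ge 1$, the denominator
of $\Phi_{S,T}$ is at least $\E[Z]$.

For the third property, take a maximizing pair with the smallest $T$, and suppose
that there are elements $v \in S$ and $w \in T$. Moving $v$ to $T$ adds
$\eta_v\Pr[D\ge0]$ to the numerator and $h\eta_v$ to the denominator. Thus,
$\Pr[D\ge0] \le h\Phi$. Moving $w$ to $S$ subtracts
$\eta_w\Pr[D\ge1 \mid w \text{ absent}]$ from the numerator and $h\eta_w$ from the
denominator, and it strictly decreases the value. Thus,
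$h\Phi < \Pr[D\ge1 \mid w\text{ absent}] = \Pr[D\ge0\mid w\text{ present}]
\le \Pr[D\ge0]$, a contradiction. (The probabilities conditioned on $w$ are taken
over the other thresholds.)
\end{proof}

\subsection{Sums of Bernoulli variables}

Let $N$ be a sum of independent Bernoulli variables, each of mean less than $1$.
We write
\[
  F_j=\Pr[N\le j], \qquad G_j=\E[(j-N)^+]=\sum_{i<j}F_i, \qquad
  I_j=\E\big[N\cdot\mathbf{1}_{N\le j}\big]=jF_j-G_j.
\]
The following estimates are consequences of Newton's inequalities. They are
proved in \autoref{sec:omitted}.

\begin{lemma}
\label{lem:bernoulli}
For all integers $j\ge1$ and $i\ge0$, it holds that
\[
  \text{\textup{(a)}}\ \ \frac{F_{j-1+i}}{F_{j-1}}+\frac{i}{j}\le\frac{G_{j+i}}{G_j},
  \qquad
  \text{\textup{(b)}}\ \ \ln\frac{j}{G_j}\le\frac{I_j}{G_j},
  \qquad
  \text{\textup{(c)}}\ \ \E[N]\cdot F_{j-1}\le I_j.
\]
\end{lemma}

\section{Analysis of the rounding}
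\label{sec:rounding}

The main task is to show that \grow decreases $\Phi$ fast enough. In
Sections~\ref{sec:maximizer} and~\ref{sec:rate}, we assume that $k\ge1$, and we
use the notation
\[
  \theta=\frac{\Phi}{p}\in(0,1], \qquad
  \lambda(\theta)=\min\Big\{1,\ \frac{\theta(2-\theta)}{2-2\theta}\Big\},
  \qquad \lambda(1)=1.
\]
Note that $\lambda(\theta)\ge\theta$.

\subsection{Structure of a maximizing set}
\label{sec:maximizer}

Suppose that a pair $(S,\emptyset)$ attains the maximum. We show that either
$\theta$ is large or the elements of $S$ are, on average, close to being closed.
We need the following elementary inequality, proved in \autoref{sec:omitted}.

\begin{lemma}
\label{lem:numeric}
Let $\eta\in(0,1)$, $z=1-\eta$, $0<g\le z/\eta$, $L=\ln(1+g)$ and
$0<q\le e^g-1$. Assume that $q\le z/\eta$ or $q\,(L-z)\le\eta g\,(g-L)$. Then
\[
  \frac{\eta}{z}\le\min\Big\{\frac{1+q}{q},\ \frac{1+2q}{2q^2}\Big\}.
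\]
\end{lemma}

\begin{lemma}
\label{lem:maximizer}
Assume that $\Phi=\Phi_{S,\emptyset}$ and $S\ne\emptyset$. Let $j=k-|S|$ and
$p_S=\Pr[N(R\setminus S)<j]$. Let $\bar\eta$ be the average of $\eta_v$ over $S$,
and let $\bar z=1-\bar\eta$. Then $p-p_S\le p_S\cdot|S|\,\bar z/j$. Furthermore,
if $\theta<1$, then $\bar z>0$ and
$(1-\theta)\,\bar\eta/\bar z\le\lambda(\theta)$.
\end{lemma}

\begin{proof}
We apply \autoref{lem:bernoulli} to $N=N(R\setminus S)$. We have $G_j=j\Phi$ and
$F_{j-1}=p_S$. Let
\[
  s=\frac{|S|}{j},\quad \rho=\frac{p_S}{\Phi}\ge1,\quad q=\frac{p}{\Phi}-1,\quad
  H=\min\Big\{h,\frac1{\bar\eta}\Big\},\quad g=H-1,\quad L=\ln H.
\]
Note that $0\le g\le\bar z/\bar\eta$ and $L\le\gamma$. We derive three
inequalities.

\emph{Returning a single element.} For $v\in S$, the pairs
$(S\setminus\{v\},\{v\})$ and $(S\setminus\{v\},\emptyset)$ have numerator
$j\Phi+\eta_vF_j$ and denominators $j+h\eta_v$ and $j+1$, respectively. Their
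values are at most $\Phi$, and so $F_j\le h\Phi$ and $\eta_vF_j\le\Phi$. Averaging
over $v$ gives $F_j\le H\Phi$, that is, $I_j\le g\,G_j$. By
\autoref{lem:bernoulli}(b), $1/\Phi\le e^g$. As $p\le1$,
\begin{equation}
\label{eq:one}
  q\le e^g-1.
\end{equation}

\emph{Returning all elements.} Let $W=|S|-N(S)$. Then $\E[W]=|S|\bar\eta$ and
$p=\E[F_{j-1+W}]$. The pairs $(\emptyset,S)$ and $(\emptyset,\emptyset)$ have
numerator $\E[G_{j+W}]$, and the smaller of their denominators is
$j+H|S|\bar\eta$. Hence, $\E[G_{j+W}]/G_j\le1+Hs\bar\eta$. By
\autoref{lem:bernoulli}(a) with $i=W$,
\begin{equation}
\label{eq:two}
  p/p_S\le1+s\bar\eta g, \qquad\text{that is,}\qquad q\le\rho-1+\rho s\bar\eta g.
\end{equation}
As $\bar\eta g\le\bar z$, this proves the first claim of the lemma.

\emph{Counting the mass.} By \autoref{lem:bernoulli}(c),
$\E[N]/j\le g\Phi/p_S=g/\rho$. By \autoref{obs:cover},
$\E[N]+|S|\bar z\ge(j+|S|)\,\gamma\ge(j+|S|)\,L$. Thus,
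\begin{equation}
\label{eq:three}
  s\,(L-\bar z)\le g/\rho-L.
\end{equation}

Assume now that $\theta<1$, that is, $q>0$. By~\eqref{eq:one}, $g>0$, and so
$\bar z>0$. We verify the last assumption of \autoref{lem:numeric}. If
$L\le\bar z$, it holds because $g\ge L$. Otherwise, \eqref{eq:three} implies
$\rho\le g/L$, and \eqref{eq:two} together with \eqref{eq:three} gives
\[
  q\le\rho-1+\frac{\bar\eta g\,(g-\rho L)}{L-\bar z}.
\]
The right-hand side is affine in $\rho\in[1,g/L]$. At $\rho=1$, it equals
$\bar\eta g(g-L)/(L-\bar z)$. At $\rho=g/L$, it equals
$g/L-1\le g\le\bar z/\bar\eta$. So one of the two alternatives of
\autoref{lem:numeric} holds. Since $\theta=1/(1+q)$, multiplying the conclusion
of that lemma by $1-\theta=q/(1+q)$ gives
$(1-\theta)\,\bar\eta/\bar z\le\lambda(\theta)$.
\end{proof}

\subsection{Rate of decrease of the potential}
\label{sec:rate}

We view \grow as a continuous motion of duration $\delta$, in which each $z_v$
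increases at rate $x_v$ and $\gamma$ increases at rate $y$.
\autoref{obs:cover} and Lemmas~\ref{lem:basic} and~\ref{lem:maximizer} hold at
every moment of it. The potential is a maximum of finitely many analytic
functions of time. Hence, at all but finitely many moments, it has a derivative
$\Phi'$, which equals the derivative of every maximizing $\Phi_{S,T}$. Let
\[
  \Lambda(\theta,y)=\max\big\{y\theta,\ \ y-\lambda(\theta)\cdot(1/\kappa-y)^+\big\}.
\]

\begin{lemma}
\label{lem:rate}
At all but finitely many moments of \grow, it holds that
$-\Phi'\ge p\cdot\Lambda(\theta,y)$.
\end{lemma}

\begin{proof}
Recall that $\hat x_v\le x_v\le\eta_v/\kappa$ for all $v\in R$. By
\autoref{lem:basic}, it suffices to consider two cases.

\begin{itemize}
\item $\Phi=\Phi_{S,\emptyset}$.

We use the notation of \autoref{lem:maximizer}. For $v\in R\setminus S$, the
partial derivative of the numerator with respect to $z_v$ is
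$-\Pr[N(R\setminus(S\cup\{v\}))<j]\le-p_S$. By \autoref{obs:cover},
$\sum_{v\in R}\hat x_v\ge(j+|S|)\,y$, and so
\[
  -\Phi'\ge\frac{p_S}{j}\sum_{v\in R\setminus S}\hat x_v
  \ge y\,p_S+\frac{p_S}{j}\sum_{v\in S}(y-\hat x_v).
\]
This is at least $y\,p_S\ge y\Phi$. If $p_S=p$, which includes the case
$S=\emptyset$, we are done. Otherwise, $\theta<1$. Let
$\bar x\le\min\{y,\bar\eta/\kappa\}$ be the average of $\hat x_v$ over $S$. Using
both claims of \autoref{lem:maximizer},
\begin{align*}
  -\Phi'&\ge y\,p_S+(p-p_S)\,\frac{y-\bar x}{\bar z}
   = yp-(p-p_S)\,\frac{\bar x-y\bar\eta}{\bar z}\\
  &\ge yp-(p-\Phi)\,\frac{\bar\eta}{\bar z}\,(1/\kappa-y)^+
   \ \ge\ yp-p\,\lambda(\theta)\,(1/\kappa-y)^+.
\end{align*}

\item $\Phi=\Phi_{\emptyset,T}$ and $T\neq\emptyset$.

Let $j=k-|T|$ and $e_T=h\sum_{v\in T}\eta_v$, so that the denominator is
$d=j+e_T$. Comparing with $\Phi_{\emptyset,\emptyset}$ shows that $d\le k$. Let
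$p_v=\Pr[N(R\setminus\{v\})<k]\ge p$. For $v\in T$, comparing with the pair
$(\{v\},T\setminus\{v\})$ shows that $p_v\ge h\Phi$. As $h'=yh$,
\begin{align*}
  -d\,\Phi'&=\sum_{v\in R\setminus T}x_vp_v+\sum_{v\in T}x_v(p_v-h\Phi)+y\Phi e_T\\
  &\ge p\sum_{v\in R\setminus T}\hat x_v+\sum_{v\in T}\hat x_v(p_v-h\Phi)+y\Phi e_T.
\end{align*}
Dropping the middle sum and applying \autoref{obs:cover} gives
$-d\,\Phi'\ge pjy+y\Phi e_T\ge y\Phi d$. If we instead use $p_v\ge p$ and
$\hat x_v\le\eta_v/\kappa$, we obtain $-d\,\Phi'\ge pky-\Phi e_T(1/\kappa-y)$.
As $e_T\le d\le k$, it follows that $-\Phi'\ge yp-\Phi\,(1/\kappa-y)^+$. Finally,
$\Phi=p\theta\le p\,\lambda(\theta)$. \qedhere
\end{itemize}
\end{proof}

The parameters $\mu$ and $\beta$ are chosen so that they define a single linear
lower bound on $\Lambda$, valid for all states of the request.

\begin{lemma}
\label{lem:linear}
For all $\kappa\in(0,2]$ and $\theta,y\in[0,1]$,
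\[
  \Lambda(\theta,y)\ge\frac{1+\mu\kappa}{2}-\Big(\mu-\frac\beta2\Big)\theta-\beta(1-y).
\]
\end{lemma}

\begin{proof}
We consider the two cases of~\eqref{eq:params}.
\begin{itemize}
\item $\kappa>1$.

Let $c=1/\kappa\in[1/2,1)$. The right-hand side equals
$y-(1-c)(1-\theta)-(2c-1)^2(1-y)$. As $\lambda\le1$, it suffices to show that
\[
  \min\{y(1-\theta),\ (c-y)^+\}\le(1-c)(1-\theta)+(2c-1)^2(1-y).
\]
This is clear if $y\le1-c$ or $y\ge c$. Otherwise, we bound the minimum by the
convex combination that puts weight $(1-c)/y$ on the first term. It remains to
check that $(y+c-1)(c-y)\le(2c-1)^2y(1-y)$. With $a=c-1/2$ and $b=y-1/2$, this
reads $a^2-b^2\le a^2-4a^2b^2$, which holds as $4a^2\le1$.

\item $\kappa\le1$.

Let $a=1/\kappa-\beta/2\ge0$. The right-hand side equals $1-a\theta-\beta(1-y)$.
For $\theta=1$, the claim follows from $\Lambda\ge y$ and $\beta\ge1$. For
$\theta<1$, it suffices to show that one of
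\begin{align*}
  \Delta_1(y)&=y\theta-1+a\theta+\beta(1-y),\\
  \Delta_2(y)&=y-\frac{\theta(2-\theta)}{2-2\theta}\Big(\frac1\kappa-y\Big)-1+a\theta+\beta(1-y)
\end{align*}
is nonnegative. These affine functions agree at
$y^*=\theta(2-\theta)/(\kappa(2-2\theta+\theta^2))$. Substituting $y^*$ and using
$\beta(1-\theta_\kappa/2)=1$, we get
\[
  \kappa\,\Delta_1(y^*)=\Big(\beta-1-\frac{\beta\theta}{2}\Big)\big(\kappa-K(\theta)\big)
  =\frac\beta2\,(\theta_\kappa-\theta)\big(K(\theta_\kappa)-K(\theta)\big)\ge0.
\]
As $\Delta_1$ is decreasing, this settles $y\le y^*$. For $y^*<y\le1$, it
suffices to show that
\[
  \Delta_2(1)=\theta\cdot\Big[a-\Big(\frac1\kappa-1\Big)\frac{2-\theta}{2-2\theta}\Big]\ge0.
\]
This is clear for $\kappa=1$. If $\kappa<1$, then $y^*$ tends to $1/\kappa>1$ as
$\theta$ tends to $1$, so $y^*=1$ for some $\theta_1\in(\theta,1)$. At $\theta_1$,
we have $\Delta_2(1)=\Delta_1(y^*)\ge0$, and thus the bracket is nonnegative. The
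bracket decreases in $\theta$, so it is nonnegative at $\theta$ as well. \qedhere
\end{itemize}
\end{proof}

\subsection{Amortized cost of the actions}

Below, $p$, $\Phi$, $y$ and $M$ denote the values before an action. An \adv
increases $M$ by at most $1$, and $\close(u)$ decreases $M$ by $x_u$. By
\autoref{lem:basic}, the changes of $\Psi$ in these actions satisfy
\begin{equation}
\label{eq:actions}
  \Delta_{\adv}\Psi\le2\Phi-4(1-y),\qquad\qquad
  \Delta_{\close}\Psi\le\eta_up-2x_u\Phi.
\end{equation}

\begin{lemma}
\label{lem:forced}
Lines~\ref{line:adv} and~\ref{line:close} of Routine~\ref{alg:round} do not
increase $\Psi$, and the first action decreases it by at least $2$.
\end{lemma}

\begin{proof}
If $p=0$, then $\Phi=0$ and both bounds in~\eqref{eq:actions} are nonpositive.
Assume that $p>0$. In Line~\ref{line:adv}, \autoref{obs:cover} gives
$y\le M\le1/2$, and so $2\Phi-4(1-y)\le0$. The first action is an \adv with
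$y=0$. In Line~\ref{line:close}, $\eta_up\le2x_up/n\le2x_u\Phi$ by
\autoref{lem:basic}.
\end{proof}

\begin{lemma}
\label{lem:random}
In Line~\ref{line:random}, the expected change of $\Psi$ is at most
$6n^2\delta^2$ times the probability of \grow.
\end{lemma}

\begin{proof}
If $p=0$, no action increases $\Psi$. Assume that $p>0$, and let
\[
  P=\frac{1+\mu\kappa}{2}\,p-\Big(\mu-\frac\beta2\Big)\Phi-\beta(1-y)\ \le\ \frac32.
\]
We claim that \grow decreases $\Phi$ by at least $\delta(P-(n+1)\delta)$. This is
trivial if $\Phi$ drops by more than $2\delta$. Otherwise, during the motion,
$\Phi$ drops by at most $2\delta$, it never increases (by \autoref{lem:rate}),
and $p$ drops by at most $n\delta$. By Lemmas~\ref{lem:rate} and~\ref{lem:linear}
and $p\le1$, the rate $-\Phi'$ is at least the expression for $P$ evaluated at
the current values. As $(1+\mu\kappa)/2\le1$ and $\mu-\beta/2\ge-1/2$, this is at
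least $P-n\delta-\delta$. The claim follows, and thus
\[
  \Delta_{\grow}\Psi\le\delta M\,\big(p-2P+2(n+1)\delta\big).
\]

If $\mu>0$, then $\eta_u=(\kappa+\delta)x_u$. By~\eqref{eq:actions}, the sum of
the three changes of $\Psi$, multiplied by their weights, is at most $\delta M$
times
\[
  \big(p-2P+2(n+1)\delta\big)+\tilde\beta\big(\Phi-2(1-y)\big)
  +\mu\big((\kappa+\delta)p-2\Phi\big).
\]
(If $\ell=n$, then $y=1$, so including the middle term only increases the sum.)
By the definition of $P$,
\[
  p-2P+\beta\big(\Phi-2(1-y)\big)+\mu(\kappa p-2\Phi)=0.
\]
What remains is at most $2(n+1)\delta+\delta+\mu\delta\le6n\delta$, as
$\mu\le1/\kappa\le n$. The lemma follows, since $M\le n$ and \grow has weight $1$.
\end{proof}

\begin{theorem}
\label{thm:round}
Given a fractional list $X$, \ROUND returns in polynomial time a random
permutation such that the expected access cost of every request $(R,k)$ is at
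most $4\cdot f_{R,k}(X)$.
\end{theorem}

\begin{proof}
Fix a request and consider the procedure without the cutoff. Initially $\Psi=0$.
By Lemmas~\ref{lem:time}, \ref{lem:forced} and~\ref{lem:random}, after any
positive number of actions,
\[
  \E[\Psi]\le-2+6n^2\delta^2\cdot5n/\delta=-3/2.
\]
By~\eqref{eq:psi}, $C\le\Psi+4f_{R,k}(X)$. By monotone convergence and
\autoref{lem:access}, the expected access cost is at most $4f_{R,k}(X)-1/2$.

By \autoref{lem:time} and Markov's inequality, the cutoff is reached with
probability at most $1/(2n)$. Thus, it adds at most $1/2$ to the expected access
cost. Each action takes polynomial time.
\end{proof}

\section{Analysis in the static scenario}
\label{sec:static}

We prove a slightly stronger statement, in which \OFF may change its list. Let
$\OFF_{\mathrm{acc}}(\I)$ and $\OFF_{\mathrm{re}}(\I)$ be its access and
reordering costs.

\begin{theorem}
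\label{thm:online}
\GAC takes time $\mathrm{poly}(n,1/\eps)$ per request. For every input $\I$ and
every offline algorithm \OFF, starting from any permutation,
\[
  \E[\GAC(\I)]\le(4+\eps)\cdot\OFF_{\mathrm{acc}}(\I)
  +O(n^8/\eps^3)\cdot\big(1+\OFF_{\mathrm{re}}(\I)\big).
\]
In particular, \GAC is $(4+\eps)$-competitive in the static and learning scenarios.
\end{theorem}

\begin{proof}
Consider a complete epoch in which \OFF serves all requests with one
permutation. Let $X^*$ be the matrix of this permutation, and let $A$ be the
access cost of \OFF in the epoch. Let $\bar f_b$ be the average of the functions
$f_{R,k}$ over the requests of block $b$. Then $A=B\sum_b\bar f_b(X^*)$ and
$A\ge JB$.

We use the standard analysis of online gradient descent~\cite{Zinkev03}. By
convexity, and as the projection does not increase the distance to $X^*$,
\[
  \bar f_b(X_b)-\bar f_b(X^*)\le\langle\nabla_b,X_b-X^*\rangle
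  \le\frac{\|X_b-X^*\|^2-\|X_{b+1}-X^*\|^2}{2\sigma}+\frac\sigma2\|\nabla_b\|^2.
\]
We have $\|X_1-X^*\|^2\le2n$ and $\|\nabla_b\|^2\le n^4$. Summing over $b$ gives
\[
  \sum_b\big(\bar f_b(X_b)-\bar f_b(X^*)\big)\le\frac{8n^5}{\eps}+\frac{\eps J}{16}
  =\frac{\eps J}{8}.
\]
The matrices $X_b$ depend only on the input. By \autoref{thm:round}, the expected
access cost of \GAC in the epoch is at most
$4B\sum_b\bar f_b(X_b)\le4A+\eps JB/2$. Its reordering cost is at most
$Jn^2/2=\eps JB/2$. The total is at most $(4+\eps)A$.

There are at most $1+\OFF_{\mathrm{re}}(\I)$ other epochs, and each costs at most
$2nJB=O(n^8/\eps^3)$. The first request costs at most $n$.

Finally, each projection is a convex quadratic program, solvable exactly in
polynomial time~\cite{KoTaKh80}. Its result is the projection onto the affine
hull of a face of a fixed polytope. Thus, the bit length of $X_b$ grows by an
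additive $\mathrm{poly}(n,1/\eps)$ per block, and it is reset after $J$ blocks.
\end{proof}

\section{Final remarks}

We showed that $4$ is the best ratio of a randomized polynomial-time algorithm
for online \GMSSC in the static and learning scenarios.

For deterministic algorithms, a short reduction answers the question
of~\cite{BaBiTa23}. Given a request $(R,k)$, pass to an \MSSC algorithm the set
$R'$ of the $|R|-k+1$ elements of $R$ that are last on its list. The algorithm
pays the same for both requests. No other list pays more for $R'$ than for
$(R,k)$, since any $k$ elements of $R$ include one from $R'$. Hence, with
$d=\max_t(|R_t|-k_t+1)$, the bounds of~\cite{BaBiTa23} for \DLM give ratio $O(d)$
in the static scenario and $O(d^2)$ in the dynamic one.

We made no attempt to optimize the term $O(n^8/\eps^3)$ in
\autoref{thm:online}, and the theorem does not improve the competitive ratio in
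the dynamic scenario. Can the factor multiplying $\OFF_{\mathrm{re}}$ be made
polylogarithmic in $n$ while keeping $4+\eps$ for accesses? Another question is
whether ratio $4+\eps$ is possible when the algorithm sees only the part of $R$
that lies in the scanned prefix.

\appendix

\section{Tightness of the ratio}
\label{sec:lower}

For completeness, we give the standard argument that transfers offline hardness
to online algorithms. Feige et al.~\cite{FeLoTe04} proved that for every
$\eps>0$, it is $\mathsf{NP}$-hard to approximate within $4-\eps$ the smallest
total access cost of a fixed permutation on a given family of sets, with all
requirements equal to $1$.

\begin{theorem}
\label{thm:lower}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time randomized algorithm
is $(4-\eps)$-competitive for a constant $\eps\in(0,1)$, even for \MSSC in the
learning scenario.
\end{theorem}

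\begin{proof}
Suppose that such an algorithm exists, with additive term $\xi\ge1$. Take an
offline instance. Let $c(\pi)$ be the average access cost of its sets on $\pi$,
and let $c^*=\min_\pi c(\pi)\ge1$. Give the algorithm $m=\lceil2\xi/\eps\rceil$
sets drawn independently and uniformly from the instance. The list $\pi_{t-1}$ is
independent of the $t$-th request, and therefore
\[
  \frac1m\sum_{t=1}^m\E[c(\pi_{t-1})]\le(4-\eps)\,c^*+\frac\xi m\le(4-\eps/2)\,c^*.
\]
By Markov's inequality, the best of these lists is a $(4-\eps/4)$-approximation
with probability at least $\eps/16$. Repetition amplifies this probability.
\end{proof}

\section{Omitted proofs}
\label{sec:omitted}

\begin{proof}[Proof of \autoref{lem:bernoulli}]
Let $a_i=\Pr[N=i]$. The support of $N$ is an interval that starts at $0$, and the
polynomial $\sum_ia_it^i$ has only real roots. By Newton's
inequalities~\cite{HaLiPo52}, the ratio $(i+1)a_{i+1}/a_i$ is nonincreasing on
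the support. In particular, $(a_i)$ is log-concave, and so $a_i/F_i$ is
nonincreasing. If $a_j>0$, these two facts give
\[
  I_j=\sum_{i<j}(i+1)a_{i+1}\ge\frac{ja_j}{a_{j-1}}\,F_{j-1}
  \qquad\text{and}\qquad
  G_j=\sum_{i<j}F_i\le\frac{F_{j-1}^2}{a_{j-1}}.
\]
Consequently,
\begin{equation}
\label{eq:newton}
  j\,a_j\,G_j\le I_j\,F_{j-1}
  \qquad\text{and}\qquad
  (j+1)\,a_{j+1}\,F_{j-1}\le a_j\,I_j.
\end{equation}
Both inequalities are trivial if $a_j=0$.

\emph{Part (a).} By the first inequality of~\eqref{eq:newton}, for every $l\ge1$,
\[
  \frac{G_{l+1}}{G_l}=1+\frac{F_l}{G_l}=1+\frac1l+\frac{I_l}{l\,G_l}
  \ge\frac{F_l}{F_{l-1}}+\frac1l.
\]
Let $A_i=G_{j+i}/G_j$ and $B_i=F_{j-1+i}/F_{j-1}\ge1$. We show that
$A_i\ge B_i+i/j$ by induction on $i$. For $i=0$, this is an equality. If it holds
for $i$, then $A_i\ge(j+i)/j$, and
\[
  A_{i+1}\ge A_i\Big(\frac{B_{i+1}}{B_i}+\frac1{j+i}\Big)
  \ge B_{i+1}+(A_i-B_i)+\frac1j\ge B_{i+1}+\frac{i+1}{j}.
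\]

\emph{Part (b).} For $t\in[0,1]$, multiply the means of all summands by $t$, and
let $G(t)$ be the resulting value of $G_j$. Differentiating with respect to the
individual means gives $t\,G'(t)=-I_j$ and $t^2G''(t)=j(j+1)\,a_{j+1}$, where the
right-hand sides refer to the scaled sum. By~\eqref{eq:newton},
\[
  j(j+1)\,a_{j+1}\,G_j\le j\,a_j\,G_j\,I_j/F_{j-1}\le I_j^2.
\]
Hence, $\ln G(t)$ is concave. As $G(0)=j$, we obtain
$\ln j-\ln G(1)\le-G'(1)/G(1)=I_j/G_j$.

\emph{Part (c).} Let $z_v$ be the mean of the $v$-th summand, and let $N_v$ be the
sum without it. Then $I_j=\sum_vz_v\Pr[N_v\le j-1]\ge\E[N]\cdot F_{j-1}$.
\end{proof}

\begin{proof}[Proof of \autoref{lem:numeric}]
We have $z/\eta\ge g\ge\ln(1+q)\ge2q/(2+q)$, and so $\eta/z\le(2+q)/(2q)$. This
proves the first bound. It also proves the second one if $q\le1$. If
$q\le z/\eta$, the second bound follows from $\eta/z\le1/q$.

We may therefore assume that $q>1$, $q>z/\eta$ and $q(L-z)\le\eta g(g-L)$. The
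second bound is equivalent to $\eta\le\omega(q)$, where
$\omega(q)=(1+2q)/(1+2q+2q^2)$ is decreasing. For $t\ge0$, let
\[
  \varphi(t)=q\,(t-z)-\eta\,(e^t-1)(e^t-1-t).
\]
This function is concave, because a product of nonnegative increasing convex
functions is convex. By assumption, $\varphi(L)\le0$. Let $L^*=\ln(1/\eta)$. Then
$L^*\ge L$, $L^*>z$ and $L^*\ge2z/(1+\eta)$. Using $q>z/\eta$,
\[
  \varphi(L^*)=q\,(L^*-z)-z\,(z/\eta-L^*)>\frac z\eta\big((1+\eta)L^*-2z\big)\ge0.
\]
By concavity, $\varphi(t)\le0$ for all $t\in[0,L]$.

If $q\ge5$, then $g\ge\ln6>e-1$, and so $L>1$. Then $\varphi(1)\le0$ means that
$q\le(e-1)(e-2)$, a contradiction. Thus, $q<5$.

For $c\in[1,q]$, let $g_c=\ln(1+c)\le g$ and $L_c=\ln(1+g_c)\le L$. The inequality
$\varphi(L_c)\le0$ reads $\eta\,(1-g_c(g_c-L_c)/q)\le1-L_c$. As $q\ge c$,
\[
  \eta\le b(c):=\frac{1-L_c}{1-g_c\,(g_c-L_c)/c},
\]
provided that the denominator is positive, which holds for all values of $c$ used
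below. The following intervals $[c,c']$ cover $[1,5]$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$c$ & $1$ & $1.2$ & $1.4$ & $1.6$ & $1.9$ & $2.3$ & $3$\\
$c'$ & $1.2$ & $1.4$ & $1.6$ & $1.9$ & $2.3$ & $3$ & $5$\\
\hline
$b(c)\le$ & $0.536$ & $0.486$ & $0.440$ & $0.398$ & $0.341$ & $0.273$ & $0.172$\\
$\omega(c')\ge$ & $0.541$ & $0.492$ & $0.450$ & $0.399$ & $0.346$ & $0.280$ & $0.180$\\
\hline
\end{tabular}
\end{center}
For the interval containing $q$, we obtain
$\eta\le b(c)\le\omega(c')\le\omega(q)$.
\end{proof}

\end{document}
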